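\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Real monodromy on the trivial bundle]{Real monodromy on the trivial holomorphic bundle by Sturm oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of a theorem of Biswas, Dumitrescu and Heller: over some compact Riemann surface of genus at least two, the trivial holomorphic bundle of rank two carries an irreducible holomorphic connection with monodromy in $\SL(2,\R)$. The proof works in every genus $g\geq 2$, and the connection is explicit up to one real number, which is supplied by the intermediate value theorem.
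\medskip

\noindent
\textsc{R\'esum\'e.}\, Nous donnons une preuve \'el\'ementaire d'un th\'eor\`eme de Biswas, Dumitrescu et Heller sur l'existence de syst\`emes diff\'erentiels holomorphes irr\'eductibles de rang deux \`a monodromie r\'eelle. La preuve vaut en tout genre $g\geq 2$, et le syst\`eme est explicite \`a un nombre r\'eel pr\`es, fourni par le th\'eor\`eme des valeurs interm\'ediaires.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a compact connected Riemann surface of genus $g\geq 2$. A trace-free $2\times 2$ matrix $A$ of holomorphic $1$--forms on $\Sigma$ defines a holomorphic connection $d-A$ on the trivial bundle ${\mathcal O}_\Sigma^{\oplus 2}$, called a differential $\mathfrak{sl}(2,\C)$--system. This connection is flat, so it has a monodromy representation $\pi_1(\Sigma)\longrightarrow\SL(2,\C)$. The system is irreducible if the monodromy preserves no line in $\C^2$.

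It is difficult to tell which representations arise in this way. Ghys observed that an irreducible system with monodromy in a cocompact lattice $\Gamma$ gives a nonconstant holomorphic map $\Sigma\longrightarrow\SL(2,\C)/\Gamma$. With this motivation, Calsamiglia, Deroin, Heu and Loray asked whether the monodromy of an irreducible system can be real or discrete \cite[p.~161]{CDHL}.

Biswas, Dumitrescu and S.~Heller proved that it can be real \cite{BDH}. They deform logarithmic connections on a punctured torus and pull them back to a branched covering of large genus; the resulting bundle is shown to be trivial using abelianization and the Mehta--Seshadri theorem. Three later works contain their theorem. In \cite{BDHH1}, Fuchsian monodromy is obtained in every genus by combining abelianization with WKB analysis. In \cite[Theorem 5.3]{BDHH2}, the WKB analysis is replaced by uniformization and grafting. Finally, Lin and Markovi\'c \cite{LM} realize every discrete faithful representation, using non-abelian Hodge theory, WKB analysis and the Morgan--Shalen compactification.

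Our purpose is to prove the theorem of \cite{BDH} with none of these tools. We show (Theorem \ref{Main}) that for every $g\geq 2$ there are infinitely many $t>0$ for which the system
\begin{equation}\label{system}
\nabla^t\,=\,d-t\begin{pmatrix}0&1\\ x^{g-1}&0\end{pmatrix}\frac{dx}{y}
\qquad\text{on the curve}\qquad y^2\,=\,1-x^{2g+2}
\end{equation}
is irreducible and has monodromy conjugate into $\SL(2,\R)$. Here the bundle is trivial from the outset. Up to diagonal unitary conjugations, the monodromy is built from just two real matrices. They lie in a common copy of $\SU(1,1)$ as soon as their off-diagonal entries are proportional, and this happens infinitely often because one matrix stays positive while the other keeps rotating as $t$ grows.

Several ideas are borrowed. The curves are those of \cite{BDH,BDHH1}, since $y=z(1-x^{g+1})$ transforms $x^{g+1}=\frac{z^2-1}{z^2+1}$ into the equation in \eqref{system}. The plan of using symmetry to leave one real condition on one real parameter comes from \cite{BDHH1}, which is the closest earlier work, and we do not claim that our connections differ from the ones found there. The use of oscillation theory to obtain real monodromy is classical for scalar Fuchsian equations with four real singular points, where it goes back to Klein and Smirnov (see \cite{Ta}). Our contribution is the direct argument on the compact curve.

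Section \ref{sec:prem} describes the parallel transport of $\nabla^t$. The parameter $t$ is chosen in Section \ref{sec:interval}, and the theorem is deduced in Section \ref{sec:main}. Section \ref{sec:fuchs} is a supplement, not needed for the theorem, in which the main theorem of \cite{BDHH1} is recovered from the same matrices.

\section{Preliminaries}\label{sec:prem}

\subsection{The curve and the connections}

Fix $g\geq 2$, and set
\[
n\,=\,g+1,\qquad \zeta\,=\,\exp(\pi\sqrt{-1}/n)\,.
\]
Let $\Sigma$ be the compact hyperelliptic Riemann surface $y^2=1-x^{2n}$. The double covering $x\colon\Sigma\longrightarrow\C P^1$ is branched exactly over the $2n$ points $\zeta^k$, $k\in\Z/2n\Z$. So $\Sigma$ has genus $g$, and the forms $x^i\,dx/y$, $0\leq i\leq g-1$, are holomorphic on it. Hence $\nabla^t$ in \eqref{system} is a holomorphic connection on ${\mathcal O}_\Sigma^{\oplus2}$. Its irreducibility follows from a standard degree argument.

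\begin{lemma}\label{irr}
For every $t\neq0$, the connection $\nabla^t$ is irreducible.
\end{lemma}

\begin{proof}
A line preserved by the monodromy gives a holomorphic line subbundle $L\subset{\mathcal O}_\Sigma^{\oplus2}$ preserved by $\nabla^t$. Being flat, $L$ has degree zero. The holomorphic map $\Sigma\longrightarrow\C P^1$, $p\longmapsto L_p$, has degree $-\deg L=0$, so $L$ is spanned by a constant vector $(u,v)\neq 0$. This is an eigenvector of the matrix in \eqref{system} for all $x$, that is, $v^2=x^{g-1}u^2$ for all $x$. As $g\geq2$, this is impossible.
\end{proof}

\subsection{Generators of the fundamental group}

The real points of $\Sigma$ with $0\leq x\leq1$ form a smooth arc going from $o_+=(0,1)$ through $(1,0)$ to $o_-=(0,-1)$. Along it, the form $dx/y=-dy/(nx^{2n-1})$ is real and nowhere zero. We may therefore parametrize the arc as $(x(s),y(s))$, $0\leq s\leq\ell$, with $dx/y=ds$. The involution $y\longmapsto-y$ reverses the arc and changes the sign of $dx/y$, so $x(\ell-s)=x(s)$. Thus the continuous function $q(s)=x(s)^{g-1}$ satisfies
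\begin{equation}\label{q}
0\,\leq\, q\,\leq\,1,\qquad q(\ell-s)\,=\,q(s),\qquad \int_0^\ell q\,ds\,>\,0\,.
\end{equation}
Rotating the arc, we get $2n$ paths from $o_+$ to $o_-$:
\[
e_k(s)\,=\,(\zeta^kx(s),\,y(s)),\qquad k\in\Z/2n\Z\,.
\]
Paths will be composed from right to left.

\begin{lemma}\label{gen}
The loops $e_i^{-1}e_k$ generate $\pi_1(\Sigma,o_+)$.
\end{lemma}

\begin{proof}
Move a given loop off the finitely many points lying over $\infty$ and the $\zeta^k$. Its projection to $\C\setminus\{\zeta^k\}_k$ is homotopic to a word in the loops $\gamma_k^{\pm1}$, where $\gamma_k$ runs radially from $0$ towards $\zeta^k$, encircles it counterclockwise, and returns. A lift of $\gamma_k^{\pm1}$ is homotopic in $\Sigma$, with fixed end points, to $e_k$ if it starts at $o_+$, and to $e_k^{-1}$ if it starts at $o_-$. The two kinds of lifts alternate along the loop.
\end{proof}

\subsection{Parallel transport}

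For real $t$, let $Y_+$ and $Y_-$ be the solutions on $[0,\ell]$ of
\begin{equation}\label{ode}
Y_\pm'(s)\,=\,t\begin{pmatrix}0&1\\ \pm q(s)&0\end{pmatrix}Y_\pm(s),\qquad Y_\pm(0)\,=\,{\rm Id}\,,
\end{equation}
and put $M_\pm=Y_\pm(\ell)\in\SL(2,\R)$. These two matrices depend continuously on $t$. Let $U=\diag(\zeta,1)$. Since $\zeta^g=-\zeta^{-1}$, we have
\[
e_k^*\nabla^t\,=\,d-t\begin{pmatrix}0&\zeta^k\\ (-1)^k\zeta^{-k}q&0\end{pmatrix}ds
\,=\,d-t\,U^k\begin{pmatrix}0&1\\ (-1)^kq&0\end{pmatrix}U^{-k}\,ds\,.
\]
So the parallel transport of $\nabla^t$ along $e_k$ is
\begin{equation}\label{Tk}
T_k\,=\,U^kM_\pm U^{-k}\,,
\end{equation}
where the sign is that of $(-1)^k$.

\section{Two real systems on an interval}\label{sec:interval}

In this section only the properties \eqref{q} of $q$ are used. The first assertion of the next lemma is a familiar property of Hill's equation with an even coefficient \cite{MW}.

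\begin{lemma}\label{shape}
The matrices $M_\pm$ have the form
\[
M_\pm\,=\,\begin{pmatrix}a_\pm&b_\pm\\ c_\pm&a_\pm\end{pmatrix}.
\]
If $t>0$, then $a_+$, $b_+$ and $c_+$ are positive.
\end{lemma}

\begin{proof}
The matrix $D=\diag(1,-1)$ anticommutes with the coefficient matrix in \eqref{ode}, and $q(\ell-s)=q(s)$. Hence $DY_\pm(\ell-s)$ solves the same differential equation as $Y_\pm(s)$, so it equals $Y_\pm(s)DM_\pm$. Taking $s=\ell$ gives $M_\pm^{-1}=DM_\pm D$. Inversion in $\SL(2,\R)$ exchanges the two diagonal entries, whereas conjugation by $D$ fixes them. They are therefore equal.

For $t>0$, all terms of the Picard series of $Y_+$ have nonnegative entries. The first two terms give $a_+\geq1$, $b_+\geq t\ell$ and $c_+\geq t\int_0^\ell q\,ds$.
\end{proof}

\begin{proposition}\label{osc}
There are pairwise distinct positive numbers $t_1,t_2,\ldots$ such that at $t=t_j$ we have $(-1)^ja_->0$ and
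\begin{equation}\label{match}
b_+c_-\,=\,c_+b_-\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\geq0$. Following Pr\"ufer \cite{Pr}, write the first column of $Y_-(s)$ as $r(s)(\cos\varphi(s),\,-\sin\varphi(s))$, with $r>0$ and $\varphi(0)=0$. By \eqref{ode} and \eqref{q},
\[
\varphi'\,=\,t\,(\sin^2\varphi+q\cos^2\varphi)\,\geq\,tq\,.
\]
So the final angle $\theta(t)=\varphi(\ell)$, which is continuous in $t$ and vanishes at $t=0$, tends to infinity with $t$. For each $j\geq1$ we can therefore choose $0<t'<t''$ with
\[
\theta(t')=j\pi-\tfrac{\pi}{2},\qquad\theta(t'')=j\pi+\tfrac{\pi}{2},\qquad
|\theta(t)-j\pi|<\tfrac{\pi}{2}\ \text{ for }\ t\in\,]t',t''[\,.
\]
At $t'$ and $t''$ we have $a_-=0$, hence $b_-=-1/c_-$, and
\[
b_+c_--c_+b_-\,=\,b_+c_-+\frac{c_+}{c_-}\,.
\]
By Lemma \ref{shape}, this has the sign of $c_-=-r(\ell)\sin\theta$, and these signs are opposite at $t'$ and $t''$. So \eqref{match} holds at some $t_j\in\,]t',t''[$. The inequality $|\theta(t_j)-j\pi|<\frac{\pi}{2}$ shows that the $t_j$ are distinct, and it gives the sign of $a_-=r(\ell)\cos\theta$.
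\end{proof}

\section{Irreducible systems with real monodromy}\label{sec:main}

\begin{theorem}\label{Main}
For every $g\geq2$ there is a compact Riemann surface $\Sigma$ of genus $g$ such that ${\mathcal O}_\Sigma^{\oplus2}$ admits an irreducible holomorphic connection with monodromy contained in $\SL(2,\R)$. More precisely, each of the connections $\nabla^{t_j}$, $j\geq1$, has this property after a constant change of frame.
\end{theorem}

\begin{proof}
Take $t=t_j$ as in Proposition \ref{osc}. The connection $\nabla^t$ is irreducible by Lemma \ref{irr}. Set
\[
\kappa\,=\,\sqrt{c_+/b_+}\,>\,0,\qquad S\,=\,\diag(\kappa,1),\qquad\beta_\pm\,=\,\kappa b_\pm\,\in\,\R\,.
\]
By \eqref{match}, we have $c_\pm/\kappa=\beta_\pm$ for both signs. So \eqref{Tk} gives
\begin{equation}\label{su11}
ST_kS^{-1}\,=\,\begin{pmatrix}a_\pm&\zeta^k\beta_\pm\\ \zeta^{-k}\beta_\pm&a_\pm\end{pmatrix}.
\end{equation}
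All these matrices belong to the group
\[
\SU(1,1)\,=\,\left\{\begin{pmatrix}\alpha&\beta\\ \overline\beta&\overline\alpha\end{pmatrix}\ \Big|\ |\alpha|^2-|\beta|^2=1\right\}.
\]
By Lemma \ref{gen}, the monodromy group is generated by the products $T_i^{-1}T_k$, so $S$ conjugates it into $\SU(1,1)$. Finally, the Cayley transform conjugates $\SU(1,1)$ onto $\SL(2,\R)$.
\end{proof}

\section{Fuchsian monodromy}\label{sec:fuchs}

The main theorem of \cite{BDHH1} asserts that, in every genus $g\geq 2$, some curve carries infinitely many systems with Fuchsian monodromy. It can be read off from \eqref{su11} with the help of the following case of Poincar\'e's polygon theorem \cite{Ma}. If a compact convex hyperbolic $2n$--gon has angle sum $2\pi$, then the half-turns about the midpoints of its sides generate a discrete group whose quotient is a sphere with $2n$ cone points of order two. The words of even length in these half-turns form the fundamental group of the double cover branched at the cone points, a closed surface of genus $n-1$.

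\begin{proposition}\label{fuchs}
For odd $j$, the monodromy representation of $\nabla^{t_j}$ is discrete and faithful.
\end{proposition}

\begin{proof}
The automorphism $\sigma(x,y)=(\zeta^2x,y)$ fixes $o_+$. It also fixes both points over $\infty$, because it preserves $y/x^n$. Pulling back by $\sigma$ conjugates $\nabla^t$ by $R=\diag(\zeta,\zeta^{-1})$. Let $\eta$ be the lift, starting at $o_+$, of the ray $\arg x=-\frac{\pi}{2n}$ from $0$ to $\infty$, and let $Q$ be the parallel transport along $\eta$. The loop $(\sigma\circ\eta)^{-1}\eta$ projects to the boundary of a sector containing only the branch points $1$ and $\zeta$. It is thus homotopic to the lift $e_1^{-1}e_0$ of $\gamma_1\gamma_0$, and so $T_1^{-1}T_0=RQ^{-1}R^{-1}Q$. Consequently $\Tr(R^{-1}T_1^{-1}T_0)=2\cos\frac{\pi}{n}$, which by \eqref{su11} reads
\[
\beta_+\beta_-\,=\,(a_+a_--1)\cos\tfrac{\pi}{n}\,.
\]
We have $a_+,\beta_+>0$, and $a_-<0$ because $j$ is odd; hence $\beta_-<0$. Write $a_\pm=\pm\cosh d_\pm$ and $\beta_\pm=\pm\sinh d_\pm$ with $d_\pm>0$. Then
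\begin{equation}\label{angle}
\sinh d_+\sinh d_--\cosh d_+\cosh d_-\cos\tfrac{\pi}{n}\,=\,\cos\tfrac{\pi}{n}\,.
\end{equation}

On the Poincar\'e disc, the matrix \eqref{su11} acts as the translation of length $2d_\pm$ along the diameter from $-\zeta^k$ to $\zeta^k$. Following it by $z\longmapsto-z$ gives the half-turn $J_k$ about the point $m_k$ at distance $d_\pm$ from $0$ on the radius ending at $-\zeta^k$. So the monodromy acts on the disc through the group $G$ generated by the products $J_iJ_k$.

Let $L_k$ be the geodesic perpendicular to this radius at $m_k$. In the hyperboloid model, the left-hand side of \eqref{angle} is minus the inner product of the outward unit normals of $L_k$ and $L_{k+1}$. So these geodesics meet, with interior angle $\frac{\pi}{n}$. They meet between the two radii: in the Klein model they are chords at distances $\tanh d_\pm<1$ from $0$, and $\tanh d_\pm>\cos\frac{\pi}{n}$ by \eqref{angle}. Thus the $L_k$ bound a compact convex $2n$--gon with angle sum $2\pi$. It is symmetric in each of the radii, so the $m_k$ are the midpoints of its sides.

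By Poincar\'e's theorem, $G$ is discrete and isomorphic to $\pi_1(\Sigma)$. The monodromy maps $\pi_1(\Sigma)$ onto $G$. It is injective because surface groups are Hopfian, meaning that their surjective endomorphisms are injective.
\end{proof}

\end{document}
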